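# Time-Step Trouble of Computed Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract**

Yao (2002) inferred from computations with the Kuramoto-Sivashinsky (KS) equation that discrete methods do not converge to long-time chaotic solutions, even in their time averages. We prove a general form of this non-convergence. Take any polynomial differential equation with a chaotic (hyperbolic SRB) state, any Runge-Kutta method, and almost any initial condition attracted to that state. If there is one positive Liapunov exponent, every interval $[h,(1+\delta)h]$ with $h$ small contains a constant step for which the numerical solution settles on an unstable closed orbit. The orbit can be prescribed from an infinite family, so the computed infinite-time statistics have no limit as the step tends to zero. This applies to the mean energy of the Lorenz system. With several positive exponents, convergence to the true statistics fails for constant steps on every uniformly hyperbolic attractor, and in general if finitely many steps may be adjusted. No genericity is assumed. We also treat both schemes used by Yao, at his parameter values.

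## 1. Introduction.

Simulations of chaos are run far beyond the time for which they follow the true trajectory, and what is reported from them is a time average. Yao (2002) computed such averages for a spectral truncation of the KS equation and found that they changed with the time step. He concluded that a positive Liapunov exponent defeats every method that has a truncation error. Similar observations were made for other models (Yao 2005; Teixeira, Reynolds and Judd 2007). This evidence is not a proof. Growth of errors says nothing by itself about averages, and differences between finite runs may be sampling errors. On long but finite intervals, convergent solutions have been computed (Liao 2009; Kehlet and Logg 2013).

The rigorous work does not settle the question. Wang (2010) gives conditions under which limits of numerical invariant measures are invariant for the equation, but a chaotic equation has many invariant measures. The known failures concern specially built examples. Chandramoorthy and Wang (2021) construct perturbed maps with non-physical shadowing orbits or greatly changed statistics. Wang and Xu (2026) construct a scheme whose averages have a wrong limit, and note that this does not establish the failure of any existing method.

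The closest results concern families of interval maps, where exceptional parameters give exceptional statistics or orbits (Thunberg 2001; Aspenberg and Persson 2016; for typical parameters, Schnellmann 2011). They need the parameter to move the orbit transversally. This cannot be assumed for a time step, because the equation and the method already fix the family.

First, we show that transversality is automatic. The truncation error of an algebraic method must cross the stable manifolds of a chaotic state at some finite order in the step. Otherwise the points reached by a few steps would fill an algebraic variety that lies locally in a stable leaf and also contains the attractor.

Second, we show that this error can carry the solution from almost every fixed initial condition to a prescribed unstable orbit, and hold it there for all time.

Several tools are borrowed. Aiming a chaotic orbit by a small parameter change is the targeting idea of Shinbrot, Ott, Grebogi and Yorke (1990). We use modified equations (Hairer, Lubich and Wanner 2006), a Melnikov integral, the closing argument of Katok (1980), and a degree argument of the kind used for covering relations (Zgliczyński and Gidea 2004). The chain of varieties in Lemma 2 imitates Chevalley's construction of algebraic groups.

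## 2. Analysis and Results

**Equations and schemes.** The spectral approximation $u=\sum_{0<|n|\le N}A_ne^{inx}$, $A_{-n}=\bar A_n$, of $u_t+4u_{xxxx}+\lambda(u_{xx}+uu_x)=0$ is

$$\dot A_n=\sigma_nA_n-\frac{i\lambda n}{2}\sum_{j+l=n}A_jA_l,\qquad \sigma_n=n^2(\lambda-4n^2). \tag{1}$$

Like the Lorenz system, and every Galerkin truncation of the steadily forced Navier-Stokes equations, it has the form

$$\dot u=F(u),\qquad u\in\mathbb R^d,\qquad F\text{ polynomial}. \tag{2}$$

Let $H$ be a torus of orthogonal matrices commuting with $F$. For (1) it is the group of translations, and in general it may be trivial. For $\tau=(t,a)$, with $a$ in the Lie algebra of $H$, put $\varphi_\tau=e^a\varphi_t$, where $\varphi_t$ is the flow. We call this the *action*. An *observable* is a continuous $H$-invariant function, such as $|A_3|^2$.

Consider a one-step method $\Phi_h(u)=u+hF(u)+O(h^2)$, analytic near $h=0$ and commuting with $H$. We call it *algebraic* if its components are algebraic functions of $(h,u)$ and its Taylor coefficients in $h$ are polynomials in $u$. All explicit and implicit Runge-Kutta methods are algebraic, including Crank-Nicolson (CN). So are Taylor and Rosenbrock methods.

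A method of order $p$ has modified vector fields $G_p,G_{p+1},\dots$. For each $q\ge p$, $\Phi_h$ agrees up to $O(h^{q+2})$ with the time-$h$ map of the flow $\varphi^h$ of $F+\sum_{j=p}^qh^jG_j$. Join consecutive grid values by this flow, plus a correction linear in time. The resulting *numerical solution* $y(t)$ depends continuously on the steps. While it stays in a bounded set,

$$y(t+s)=\varphi^h_s(y(t))+O(h^{q+1})\quad\text{for bounded }s\ge0. \tag{3}$$

Yao used CN and a two-step scheme. With $F(u)=Lu+Q(u)$ in (1), the latter is

$$y_{j+1}=y_j+\tfrac h2L(y_j+y_{j+1})+\tfrac h2\bigl(3Q(y_j)-Q(y_{j-1})\bigr).\tag{4}$$

We start it, and restart it after a change of step, with one CN step. Taylor expansion about the midpoint of a step gives

$$G_2=\tfrac1{12}\frac{d^3u}{dt^3}\ \ \text{for CN},\qquad G_2=\tfrac1{12}\frac{d^3u}{dt^3}-\tfrac12\frac{d^2Q(u)}{dt^2}\ \ \text{for (4)},\tag{5}$$

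with derivatives taken along (2).

Scheme (4) satisfies (3) with $p=q=2$. Indeed, the defects $e_j=|y_j-\varphi_h(y_{j-1})|$ obey $e_{j+1}\le Che_j+Ch^3$, so $e_j=O(h^3)$. The modified solution through $y_j$ therefore passes within $O(h^3)$ of $y_{j-1}$. It satisfies (4) up to $O(h^4)$, and the discrete Gronwall inequality gives (3).

**Chaotic states.** A *chaotic state* is a compactly supported ergodic invariant probability measure $\mu$ with the following properties.

- It has $k\ge1$ positive Liapunov exponents, counted with multiplicity.
- The vector $F$ and the generators of $H$ form a basis of the Oseledets space of the exponent zero.
- It is an SRB measure: its conditional measures on the unstable manifolds $W^u(x)$ are absolutely continuous.

The *leaf* of a typical point $x$ is $\bigcup_\tau\varphi_\tau W^s(x)$, a connected immersed manifold of codimension $k$. Let $X$ be a set of typical points of full $\mu$-measure, from which we remove null sets as needed. Let $B$ be the union of their leaves. Every exact solution starting in $B$ has time average $\int\psi\,d\mu$ for each observable $\psi$.

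We use two standard facts.

- The leaves are absolutely continuous (Pugh and Shub 1989). A measurable subset of $B$ that is null in each leaf is Lebesgue null, and holonomy along the leaves between nearby transversals preserves null sets. In particular, $B$ has positive Lebesgue measure.
- The conditional densities on unstable manifolds are positive, so $W^u_{\rm loc}(x)\subset\operatorname{supp}\mu$ for typical $x$ (Ledrappier and Young 1985).

For a uniformly hyperbolic attractor, $B$ has full measure in the basin (Bowen and Ruelle 1975). "Almost every $u\in B$" always refers to Lebesgue measure.

A *closed orbit* $\Gamma$ is a compact orbit of the action, that is, an equilibrium or a periodic orbit up to symmetry. Write $\psi(\Gamma)$ for the time average of $\psi$ on it. We call $\Gamma$ *accessible* if it is hyperbolic with $k$ unstable directions, and $W^s(\Gamma)$ meets $W^u(x)$ transversally for a set of $x$ of positive $\mu$-measure. Lemma 1 below provides infinitely many such orbits.

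A numerical solution with final step size $h$ is *captured* by a set $\Gamma$ if

$$\limsup_{t\to\infty}\operatorname{dist}(y(t),\Gamma)\le Ch^p,$$

with $C$ independent of $h$. If $\Gamma$ is a closed orbit, (3) then shows that the upper and lower limits of $T^{-1}\int_0^T\psi(y)\,dt$ as $T\to\infty$ are $\psi(\Gamma)+o(1)$ as $h\to0$.

**Results.** In the following, $\mu$ is a chaotic state and $\Gamma$ is any accessible closed orbit.

**Theorem 1.** *Let $k=1$ and let the method be algebraic. For almost every $u\in B$, every $\delta>0$ and all sufficiently small $h$, there is a constant step in $[h,(1+\delta)h]$ for which the numerical solution from $u$ is captured by $\Gamma$.*

*Consequently, the computed infinite-time average of $\psi$ has no limit as the step tends to zero, unless $\psi$ has the same average on all accessible orbits. There is always a polynomial observable for which it has no limit.*

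**Theorem 2.** *Let $H$ be trivial, let $\operatorname{supp}\mu$ be a uniformly hyperbolic attractor with any $k$, and let the method be algebraic. There is a compact set $\Sigma$ with $\mu(\Sigma)=0$ such that, for almost every $u\in B$, the numerical solution from $u$ is captured by $\Sigma$ for a sequence of constant steps tending to zero.*

**Theorem 3.** *Let $k$ be arbitrary and let the method be algebraic. For every $u\in B$ and $h_0>0$, there is a mesh with steps at most $h_0$, all but at most $d$ of them equal, for which the numerical solution from $u$ is captured by $\Gamma$.*

**Theorem 4.** *Consider (1), or its restriction to odd functions, with $N\ge7$. Let $\lambda$ lie outside a finite set, which depends on $N$ and does not contain $69$. Use CN or scheme (4), and let $k$ be arbitrary. For almost every $u\in B$, every $\delta>0$ and all sufficiently small $h$, there is a mesh with all steps in $[h,(1+\delta)h]$, and at most $k-1$ changes of step, for which the numerical solution from $u$ is captured by $\Gamma$.*

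The Lorenz system with parameters $(10,28,8/3)$ gives an unconditional example. Tucker (2002) proved that it has a geometric Lorenz attractor with an SRB measure, and here $k=1$. The origin is accessible. Indeed, the return map stretches an unstable curve on the section within an invariant cone, so some image of the curve crosses the trace of $W^s(0)$ transversally. Thus, for any Runge-Kutta method and almost every $u\in B$, each interval $[h,(1+\delta)h]$ with $h$ small contains a step whose computed mean of $|u|^2$ is $O(h^{2p})$. The true mean is positive. Yao (2005) had observed that nearly equal steps can send computed orbits to opposite sides of $W^s(0)$.

**Charts.** Choose the unit of time so that $\varphi_1$ is ergodic, which excludes only countably many units, and so that the non-zero exponents exceed $\log16$ in modulus. This multiplies $F$ and the $G_j$ by constants. Put $\mathbf 1=(1,0)$.

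For each small $\varepsilon>0$ there is a measurable function $\ell\ge1$ on $X$ with $\ell(\varphi_{\pm1}x)\le e^\varepsilon\ell(x)$, together with the following objects.

- There are charts $\Theta_x(v)$, where $v=(\xi,\eta)\in\mathbb R^k\times\mathbb R^{d-k}$ and $|v|=\max(|\xi|,|\eta|)$. They are defined on a fixed large ball, and $\Theta_x(0)=x$, $\|D\Theta_x\|\le1$, $\|D\Theta_x^{-1}\|\le\ell(x)$.
- There are uniformly small corrections $c_x(v)$ of time and phase, with $c_x(0)=0$.
- For $|v|\le2$, the map $(\xi',\eta')=f_x(v)=\Theta_{\varphi_1x}^{-1}\,\varphi_{\mathbf 1-c_x(v)}\,\Theta_x(v)$ satisfies

$$|\xi'-U_x\xi|\le|\xi|,\qquad|\eta'|\le\tfrac14|\eta|,\qquad |U_x\xi|\ge8|\xi|,\tag{6}$$

  where $U_x$ is linear.

All these maps extend holomorphically, with the same bounds.

To construct them, start from Pesin's linear charts (Barreira and Pesin 2007). Let $c_x(v)$ be the $\tau$ whose generator at $x$ is the neutral component of the displacement. Its norm grows subexponentially along orbits, since the generators are transported by $D\varphi_t$ and have exponent zero. Then $Df_x(0)=\operatorname{diag}(U_x,S_x)$, where $S_x$ annihilates the neutral directions and $\|S_x\|\le1/8$. Shrinking the charts by a slowly varying factor makes $Df_x-Df_x(0)$ uniformly small on a complex ball. The Hadamard-Perron theorem gives invariant stable and unstable graphs. They are holomorphic, being uniform limits of holomorphic graph transforms. Straightening both graphs gives (6).

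The corrections are summable forward along the stable graphs and backward along the unstable ones. Hence the *plaque* $P_x=\Theta_x\{\xi=0,|\eta|<1/2\}$ is an open piece of the leaf, and the leaves are analytic. Likewise, the disc $D_x=\Theta_x\{\eta=0,|\xi|<1\}$ is a piece of $W^u(x)$ displaced along the action. Strong stable and unstable distances decay faster than the charts shrink. So the action carries every point of $B$ into a plaque, and, if $\Gamma$ is accessible, $D_x$ meets $W^s(\Gamma)$ transversally for a set of $x$ of positive measure.

A hyperbolic closed orbit has a single chart $\Theta_\Gamma$ satisfying (6). To obtain it, replace $\mathbf 1$ by a $\tau$ that fixes the orbit and has a large time component.

**Lemma 1.** *There are accessible orbits $\Gamma_n$ with $\psi(\Gamma_n)\to\int\psi\,d\mu$ for every observable $\psi$. Infinitely many of them are distinct.*

*Proof.* This is Katok's closing argument. Take a compact set $\Lambda$ of positive measure on which the charts are continuous. Take a generic point $x\in\Lambda$ in the support of $\mu|_\Lambda$, and times $n\to\infty$ with $\varphi_nx\in\Lambda$ and $\varphi_nx\to x$. Close the chain of $n$ maps $f$ by the transition $\Theta_x^{-1}\Theta_{\varphi_nx}$, which tends to the identity in $C^1$.

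The closed chain is uniformly hyperbolic. It has a fixed point whose $n$ iterates tend uniformly to $0$, and whose stable graph tends to $\{\xi=0\}$ in $C^1$. This point is fixed by some $\varphi_\tau$ with time component $n+o(n)$. It therefore lies on a hyperbolic closed orbit $\Gamma_n$ with $k$ unstable directions and the stated averages. The stable graph crosses $D_{x'}$ transversally for all $x'\in\Lambda$ near $x$, so $\Gamma_n$ is accessible.

If one orbit $\Gamma$ occurred infinitely often, the choice $\psi=\operatorname{dist}(\cdot,\Gamma)$ would give $\mu(\Gamma)=1$. This contradicts the SRB property. ∎

**The truncation error crosses the leaves.** For $\theta=(\theta_1,\dots,\theta_n)$ write $\Phi_\theta=\Phi_{\theta_n}\circ\dots\circ\Phi_{\theta_1}$.

**Lemma 2.** *Let the method be algebraic.*

*(a) Through each $x\in X$ there is a real-analytic manifold $V$, locally preserved by $\Phi_h$ for small $h$, that contains a neighbourhood of $x$ in $W^u(x)$. The map $\theta\mapsto\Phi_\theta(x)$ is a submersion into $V$ at almost every small $\theta\in\mathbb R^d$.*

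*(b) There is a finite $q\ge p$ such that, for almost every $x$, the fields $G_j$ with $j<q$ are everywhere tangent to the leaf of $x$, and $G_q$ is not.*

*Proof.* Let $I_n$ be the ideal of complex polynomials vanishing on the germ at $0\in\mathbb C^n$ of $\theta\mapsto\Phi_\theta(x)$. It is prime. Let $V_n\subset\mathbb C^d$ be its variety. The components of the germ are algebraic functions, so $\dim V_n$, which is their transcendence degree, equals the generic rank of the germ.

Setting the last step to zero shows that $V_n\subset V_{n+1}$. These varieties are irreducible, so $V_n=V_{n+1}$ for some $n\le d$. For $g\in I_n$, expand

$$g(\Phi_h(u))=\sum_jh^jg_j(u).$$

The $g_j$ are polynomials, and they belong to $I_n$ because $g\in I_{n+1}$. Thus $\Phi_h$ maps $V_n$ into itself near $x$, and the chain is constant from $n$ on.

Moreover, $g_1=F\cdot\nabla g\in I_n$, so $V_d$ is invariant under the flow. The orbit of $x$ is dense in $\operatorname{supp}\mu$. Therefore

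$$W^u_{\rm loc}(x)\subset\operatorname{supp}\mu\subset V_d .$$

The image of the germ is Zariski dense in $V_d$, so $\Phi_\theta(x)$ is a regular point of $V_d$ for some small $\theta$. The local biholomorphism $\Phi_\theta$ maps the germ of $V_d$ at $x$ into this smooth germ. The dimensions agree, so the map is onto, and $x$ is regular too. The ideal is invariant under conjugation. Hence the real points of $V_d$ near $x$ form a manifold $V$ of the same dimension. This proves (a).

Suppose that every $G_j$ is tangent to the leaf of $x$. Then the $\xi$-coordinate of $\Phi_\theta(x)$ vanishes to all orders at $\theta=0$, and hence identically. By (a), $\xi$ vanishes on an open subset of $V$. By analyticity it vanishes on $V$ near $x$, and so on $W^u(x)$ near $x$. This is impossible, since $W^u(x)$ is transverse to the leaf.

The first non-tangent order $q(x)$ is therefore finite. It depends only on the leaf, and by analyticity it is determined by the germ of the plaque. It is thus invariant and measurable, and ergodicity makes it constant. ∎

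For Theorems 1–3 we use this $q$. For Theorem 4 we use $q=p=2$. In either case fix $\varepsilon\le(\log2)/(4q)$.

Let $\varphi^*$ be the action obtained by replacing $F$ with $F+\sum_{p\le j<q}h^jG_j$. We shall use the following consequence of tangency.

(T) If $\varphi_\tau$ carries a point of $B$ into a plaque, then $\varphi^*_\tau$ carries it into $\{\xi=0\}$, as long as the image stays in the chart while $h$ increases from zero.

Indeed, the $\xi$-coordinate of the image is analytic in $h$, and it vanishes near $h=0$ by tangency.

**Capture.** Let $y$ be a numerical solution with steps in $[h,2h]$, constant unless $q=p$. We follow it in the charts at $x_n=\varphi_nx$ by putting

$$v_n=\Theta_{x_n}^{-1}\bigl(e^{a_n}y(t_n)\bigr),\qquad \tau_n=(t_n,a_n),\qquad \tau_{n+1}=\tau_n+\mathbf 1-c_{x_n}(v_n).$$

Write $\ell_n=\ell(x_n)$. There is a constant $C_0\ge1$ such that, if $|v_n|\le1$ and $\ell_nh^p$ is small,

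$$|\xi_{n+1}-U_{x_n}\xi_n|\le2|\xi_n|+C_0\ell_nh^q,\qquad|\eta_{n+1}|\le\tfrac14|\eta_n|+C_0\ell_nh^p.\tag{7}$$

To see this, define $f^*$ like $f_{x_n}$, with $\varphi^*$ in place of $\varphi$. By (3), $v_{n+1}=f^*(v_n)+O(\ell_nh^q)$. On the complex ball $f^*-f_{x_n}=O(\ell_nh^p)$, and by (T) its $\xi$-component vanishes on $\{\xi=0\}$. Cauchy's estimate bounds that component by $C\ell_nh^p|\xi|\le|\xi|$. Now (6) gives (7). With $p$ in place of $q$, (7) needs no tangency, and so holds in any charts satisfying (6).

By Lusin's theorem, choose a compact set $\Lambda_\Gamma$ of positive measure on which the charts are continuous and each $D_x$ meets $W^s(\Gamma)$ transversally. Call $E\subset X$ *uniform* if $\ell$ is bounded on $E$ and the frequency of visits of $\varphi_nx$ to $\Lambda_\Gamma$ converges to $\mu(\Lambda_\Gamma)$ uniformly on $E$.

**Lemma 3.** *Let $E$ be uniform and let $\Omega\subset\mathbb R^k$ be an open ball. For each small $h$, let $y_\theta$, $\theta\in\bar\Omega$, be a continuous family of numerical solutions as above. Follow it from a chart at $x_h\in E$, with $\tau_0$ continuous in $\theta$. Suppose that*

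$$|v_0|\le1\ \text{ on }\bar\Omega,\qquad|\xi_0|\ge C_0\ell(x_h)h^q\ \text{ on }\partial\Omega,\qquad\deg(\xi_0,\Omega,0)\ne0 .$$

*Then, for all sufficiently small $h$, some $y_\theta$ is captured by $\Gamma$.*

*Proof.* By uniformity there is an integer $T$ between $q\log_2(1/h)$ and twice that number with $\varphi_Tx_h\in\Lambda_\Gamma$. The choice of $\varepsilon$ gives $\ell_n\le Ch^{-1/2}$ for $n\le T$. Put

$$r_n=\min(1,\,2^nC_0\ell_0h^q).$$

Then $r_T=1$, and $C_0\ell_nh^q\le r_n$ for $n\le T$. Let $\Omega_n$ be the open set of $\theta\in\Omega$ with $|\xi_j|<r_j$ for all $j\le n$. By (7), $|\eta_n|\le1$ on its closure. We claim that

$$|\xi_n|=r_n\ \text{ on }\partial\Omega_n,\qquad\deg(\xi_n,\Omega_n,0)\ne0.\tag{8}$$

For $n=0$ this follows by excision. Assume it for $n$. On $\partial\Omega_n$,

$$|U_{x_n}\xi_n|\ge8r_n,\qquad|\xi_{n+1}-U_{x_n}\xi_n|\le3r_n.$$

The linear homotopy shows that $\xi_{n+1}$ has non-zero degree on $\Omega_n$. Also $|\xi_{n+1}|\ge5r_n>r_{n+1}$ on the boundary. Excision gives (8) for $n+1$.

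At time $T$, (7) gives $|\eta_T|\le4^{-T}+Ch^{p-1/2}\to0$. It suffices to finish the proof along a subsequence of any given sequence $h\to0$. We may therefore assume that $\varphi_Tx_h\to x_*\in\Lambda_\Gamma$.

Let $\Theta_{x_*}(\xi_*,0)$ be a transverse intersection of $D_{x_*}$ with $W^s(\Gamma)$. A fixed $\varphi_{\tau_*}$, with positive time component, carries it into the plaque of $\Gamma$. Let $\zeta(\xi)$ be the unstable coordinate of $\Theta_\Gamma^{-1}\varphi_{\tau_*}\Theta_{x_*}(\xi,0)$. By transversality, $\zeta$ is a diffeomorphism on the closure of a small ball $D$ about $\xi_*$, and $\zeta(\xi_*)=0$.

Put $\Omega'=\{\theta\in\Omega_T:\xi_T\in D\}$. By (8), $\xi_T$ has the same degree at $\xi_*$ as at $0$. Hence $\zeta\circ\xi_T$ has non-zero degree on $\Omega'$. On $\partial\Omega'$ its modulus has a positive lower bound independent of $h$. At $\tau_T+\tau_*$, the unstable coordinate of the numerical solution in $\Theta_\Gamma$ is $\zeta\circ\xi_T+o(1)$, so it has both properties too.

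Now repeat the induction (8) in the chart $\Theta_\Gamma$, with a small fixed radius $r$ and with $p$ in place of $q$. It continues for ever. The closures of the resulting sets are nested and non-empty, so some $\theta$ has $|\xi_n|\le r$ for all $n$. For this $\theta$, the inequality $|\xi_{n+1}|\ge6|\xi_n|-Ch^p$ forces $|\xi_n|\le Ch^p$ for every $n$. By (7), also $\limsup|\eta_n|\le Ch^p$. ∎

**The displacement caused by the step.** For $u\in B$, let $N_u$ be the $k$-dimensional normal space to the leaf and $\pi_u$ the orthogonal projection onto it. Define

$$g_u(t)=\pi_u\,D\varphi_t(u)^{-1}G_q(\varphi_tu),\qquad M_u(s)=\int_s^\infty g_u(t)\,dt.$$

Select measurably $x(u)\in X$ and $\tau_0(u)$, with non-negative time component, such that $\varphi_{\tau_0}u\in P_{x(u)}$. Define $\tau_n(u)$ by following the exact solution in the charts. Let $J_n$ be the $\xi$-component of $D(\Theta_{x_n}^{-1}\varphi_{\tau_n})(u)$, with $\tau_n$ held fixed. It annihilates the tangent space of the leaf, and by (6)

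$$|J_nw|\ge c\,7^n|w|\qquad(w\in N_u),$$

where $c=c(u)>0$. For $t_n\le t\le t_{n+1}$ we have $J_ng_u(t)=O(\ell_n)$. So the analytic function $g_u$ decays exponentially, and $M_u$ is well defined.

**Lemma 4.** *For almost every $u\in B$ the following hold.*

*(a) $M_u(0)\ne0$.*

*(b) Let $\Omega\subset\mathbb R^k$ be a ball. Let $y_\theta$, $\theta\in\bar\Omega$, be a continuous family of numerical solutions from $u$, with step $h\vartheta_\theta(t)$ at time $t$ and $1\le\vartheta_\theta\le2$. Here $\vartheta_\theta$ is constant or, if $q=p$, has a fixed finite number of jumps, which the mesh may displace by $O(h)$. If*

$$\Psi(\theta)=\int_0^\infty\vartheta_\theta(t)^q\,g_u(t)\,dt$$

*is a diffeomorphism of $\bar\Omega$ onto its image, then for all small $h$ some $y_\theta$ is captured by $\Gamma$.*

*Proof.* (a) If $g_u\equiv0$, then $G_q(u)$ is tangent to the leaf. By Lemma 2(b), such points lie in a proper analytic subset of each leaf. By absolute continuity they form a Lebesgue null set. For Theorem 4, where Lemma 2 is not used, this is checked directly in its proof below.

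For any other $u$, $M_u(s)$ is a non-constant analytic function of $s$. Moreover $M_{\varphi_su}(0)=0$ exactly when $M_u(s)=0$. So the zeros are isolated along the orbit, and Fubini's theorem in flow boxes proves (a).

(b) By the theorems of Lusin and Egorov, $B$ is covered, up to a null set, by countably many compact sets $K$ with two properties. The set $x(K)$ is uniform, and for each $n$ both $\tau_n(\cdot)$ and the chart at $\varphi_nx(\cdot)$ are continuous on $K$.

Let $u$ be a Lebesgue density point of such a $K$, and let $w$ be the value of $\Psi$ at the centre of $\Omega$. By density there are points

$$u_h\in K,\qquad u_h=u+h^qw+o(h^q).$$

Formula (3) and variation of constants give, for bounded $t$,

$$y_\theta(t)=\varphi^*_t(u_h)+h^qD\varphi_t(u)\left[\int_0^t\vartheta_\theta(s)^q\,D\varphi_s(u)^{-1}G_q(\varphi_su)\,ds-w\right]+o(h^q).$$

Fix $n$, and evaluate this at $\tau_n(u_h)$ in the chart at $\varphi_nx(u_h)$. By (T), the first term has $\xi=0$ exactly. Hence, uniformly in $\theta$,

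$$\xi(\theta)=h^qJ_n\left[\int_0^{t_n}\vartheta_\theta^q\,g_u\,dt-w\right]+o(h^q).\tag{9}$$

As $n\to\infty$, the bracket converges uniformly to $\Psi-w$. This map has degree $\pm1$ and is bounded away from zero on $\partial\Omega$. The factor $J_n$ expands by at least $c7^n$, whereas $\ell(\varphi_nx(u_h))\le Ce^{\varepsilon n}$. So for one large fixed $n$, and all small $h$, the hypotheses of Lemma 3 hold with $E=\varphi_nx(K)$. ∎

**Proof of Theorem 1.** We may assume $\delta\le1$. Take the constant step $\theta h$, with $\theta\in\Omega=(1,1+\delta)$. Then $\Psi(\theta)=\theta^qM_u(0)$, and Lemma 4 applies. Two accessible orbits with different averages of $\psi$ give two different limit points as the step tends to zero.

By Lemma 1 there are two distinct accessible orbits. Their averages are separated by the distance to one of them. Approximating this function by a polynomial, and averaging over $H$, gives a polynomial observable that separates them. ∎

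**Proof of Theorem 2.** Write $\mathcal A$ for the attractor. Bowen (1973) constructs a Markov family of finitely many disjoint closed rectangles in local sections of $\mathcal A$, with the following properties.

- Their boundaries, relative to $\mathcal A$ in the sections, consist of stable and unstable parts.
- The stable parts lie in a proper closed forward-invariant set $\Sigma\subset\mathcal A$. The unstable parts lie in a proper closed backward-invariant set.
- Points with the same forward itinerary lie on one local weak stable manifold.

Since $\mu$ is ergodic and has full support in $\mathcal A$, $\mu(\Sigma)=0$.

Charts with bounded $\ell$ now exist at every point of $\mathcal A$. Let $M_u(0)\ne0$, and wait until the exact solution is in a plaque $P_x$ and very close to $x\in X$. By shadowing and expansivity (Pilyugin 1999), for each small constant step $h$ there is a unique $z(h)\in W^u_{\rm loc}(x)\subset\mathcal A$ whose forward orbit stays close to the numerical solution, after a change of time. Uniqueness makes $z(h)$ continuous, with $z(0)=x$.

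Apply (9) with $u_h=u$ and $w=0$. For some fixed $n$ and all small $h>0$, it gives $|\xi_n|\ge C_0(\sup\ell)h^q$. By (7), $|\xi|$ then grows by a factor of at least $5$ at each iteration until it exceeds $1$. The orbit of $x$ therefore does not shadow the numerical solution, and $z(h)\ne x$.

Fix a small $h_0>0$. Every $z(h)$ has a dense backward orbit, because $x$ does. So its orbit never meets an unstable boundary. Suppose that no $z(h)$ with $0\le h\le h_0$ has a forward orbit meeting a stable boundary. Then all crossings of rectangles are interior, and each finite initial part of the itinerary is locally constant in $h$. By connectedness the itinerary is constant. This gives $z(h)=x$, a contradiction.

Thus the forward orbit of some $z(h)$ enters $\Sigma$ and remains there. Here $h\ne0$, since the forward orbit of $x$ is dense. The last step of Lemma 3, applied in the charts along the orbit of $z(h)$, shows that the numerical solution is captured by $\Sigma$. In particular, the computed averages of $\operatorname{dist}(\cdot,\Sigma)$ tend to zero along these steps, while the true average is positive. ∎

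**Proof of Theorem 3.** Take a compact uniform set $E$ of positive measure on which the charts are continuous. Take a typical $x\in E$, and a small disc $W\subset W^u(x)$ about $x$, contained in the manifold $V$ of Lemma 2. The set $E\cap W$ has positive measure in every neighbourhood of $x$ in $W$.

By Lemma 2(a), continuity in $z$ and analyticity in $\theta$, the derivative $D_\theta\Phi_\theta(z)$ maps onto $TV$ for each $z\in W$ and almost every small $\theta$. By Fubini's theorem, fix a small $\theta^*\in(0,h_0)^d$ at which this holds for almost every $z\in W$.

The disc $\Phi_{\theta^*}(W)\subset V$ is $C^1$-close to $W$. By absolute continuity, it meets the plaques of the points of $E\cap W$ transversally in a set of positive measure. We can therefore choose $z\in W$ such that $\Phi_{\theta^*}(z)$ lies on a plaque $P_{x'}$, $x'\in E$, and the derivative in $\theta$ is onto $TV$ there. This derivative is transverse to the plaque. So on a small $k$-dimensional ball $\Omega$ of parameters about $\theta^*$, the $\xi$-coordinate of $\Phi_\theta(z)$ has degree $\pm1$ and does not vanish on the boundary. Both facts persist when $z$ is moved slightly.

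Since $z\in\operatorname{supp}\mu$ and $u\in B$, some $\varphi_\tau u$, with $\tau=(t,a)$ and $t>0$, is as close to $z$ as required. Take $\lfloor t/h\rfloor$ steps of size $h$, then the $d$ steps $\theta$, and then steps of size $h$ for ever. For small $h$, Lemma 3 applies from the end of the $d$ steps. ∎

**Proof of Theorem 4.** Put $[F,G]=DG\,F-DF\,G$, $Y_0=G_2$ and $Y_{r+1}=[F,Y_r]$. We first show that these fields span the phase space at almost every point.

The linear parts of $F$ and $G_2$ are $L$ and $L^3/12$, which commute. Thus $Y_r$ vanishes to second order at the origin for $r\ge1$. For a triad $j+l=n$, put

$$\alpha=\sigma_j,\qquad\beta=\sigma_l,\qquad\omega=\alpha+\beta,\qquad s=\omega-\sigma_n.$$

Compared with $Q$, the coefficient of $A_jA_l$ in $d^3u/dt^3$ has the extra factor $\omega^2+\omega\sigma_n+\sigma_n^2$. In $d^2Q/dt^2$ it has the factor $\omega^2$. For CN, the corresponding factor in $Y_1$ is

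$$\rho=\tfrac1{12}\left[s(\omega^2+\omega\sigma_n+\sigma_n^2)+\sigma_n^3-\alpha^3-\beta^3\right]=\tfrac14\alpha\beta\omega .$$

For (4), formula (5) gives $\rho=\tfrac14\omega(\alpha\beta-2\omega s)$. Each further bracket multiplies the coefficient by $s$. So the quadratic part of the $n$-th component of $Y_r$ is

$$-\frac{i\lambda n}{2}\sum_{j+l=n}\rho\,s^{\,r-1}A_jA_l.\tag{10}$$

Let $\lambda=69$. Then

$$\sigma_1,\dots,\sigma_7=65,\ 212,\ 297,\ 80,\ -775,\ -2700,\ -6223,$$

and the sequence continues to decrease, with increasing gaps. Treat the $2N$ amplitudes as independent complex variables. Set $A_N=R^4$, $A_{-1}=R^2$, $A_2=R$, and all others equal to $1$. As $R\to\infty$, one unordered pair dominates each component.

| Component | Pair $(j,l)$ | $s$ |
|---|---|---|
| $n=1,\dots,N-1$ | $(N,\,n-N)$ | $\sigma_N+\sigma_{N-n}-\sigma_n$ |
| $-n$, for $n=2,\dots,N$ | $(-1,\,1-n)$ | $65+\sigma_{n-1}-\sigma_n$ |
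| $-1$ | $(2,-3)$ | $444$ |
| $N$ | $(2,\,N-2)$ | $212+\sigma_{N-2}-\sigma_N$ |

These $2N$ values of $s$ are distinct. With $m=N-2n$, we have $\sigma_{N-n}-\sigma_n=Nm(69-2N^2-2m^2)$. So the first row increases strictly with $n$, and its largest value is at most $\sigma_7+\sigma_1-\sigma_6=-3458$. The second row is the strictly increasing sequence $-82,-20,282,920,\dots$, which omits $444$. The last value exceeds all the others.

The factors $\rho$ of these pairs are non-zero. The positive $\sigma$'s are at most $297$ and the negative ones are at most $-775$, so

$$2|\omega|\ge\max(|\alpha|,|\beta|)>0.$$

This settles CN. For (4), we also have $|s|>\min(|\alpha|,|\beta|)$ for every listed pair except $(-1,-2)$. In the first row this follows from $s<\beta$ if $\beta<0$, and from $|s|\ge3458$ if $\beta>0$. In the other rows it follows from the listed values. For these pairs, $|\alpha\beta|<2|\omega s|$. For the remaining pair, $\alpha\beta>0>\omega s$. Hence $\rho\ne0$ in every case.

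Form the matrix (10) for $r=1,\dots,2N$, and divide each column by its dominant term at $r=1$. As $R\to\infty$, it tends to a non-singular Vandermonde matrix. Therefore $\det(Y_1,\dots,Y_{2N})$ is a non-zero polynomial in the amplitudes, and it is non-zero almost everywhere on the real phase space. It is also polynomial in $\lambda$, so it can vanish identically for only finitely many $\lambda$.

For odd functions, $A_{-n}=-A_n$. Take $A_N=R^4$, $A_2=R$ and the other positive-index amplitudes equal to $1$. The first and last rows of the table then give the same conclusion.

Since $g_u^{(r)}(0)=\pi_uY_r(u)$, the values of $g_u$ span $N_u$ for almost every $u\in B$. In particular $g_u\not\equiv0$, as Lemma 4(a) required. The values of $M_u$ also span $N_u$, and $M_u(0)\ne0$. So there are times $0=s_0<s_1<\dots<s_{k-1}$ for which the vectors $M_u(s_i)$ form a basis.

For $i=1,\dots,k-1$ in turn, take $\lfloor(s_i-s_{i-1})/h\rfloor$ steps of size $\theta_ih$. Then take steps of size $\theta_kh$ for ever. For this mesh,

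$$\Psi(\theta)=\sum_{i=1}^k\theta_i^2\int_{T_{i-1}}^{T_i}g_u\,dt,\qquad T_i=\sum_{j\le i}\theta_j(s_j-s_{j-1})\ \ (i<k),\qquad T_k=\infty .$$

At $\theta=(1,\dots,1)$, the terms from the moving endpoints cancel, and

$$\partial_i\Psi=2\bigl(M_u(s_{i-1})-M_u(s_i)\bigr),\qquad M_u(s_k):=0 .$$

These vectors are independent. Hence $\Psi$ is a diffeomorphism on a small closed ball in $(1,1+\delta)^k$ near $(1,\dots,1)$, and Lemma 4(b) completes the proof. ∎

**Limits of the results.** The theorems are stated in exact arithmetic, with the averaging time tending to infinity before the step tends to zero. On any fixed time interval the schemes do converge.

The steps that give wrong averages in Theorem 1 become dense on a logarithmic scale, but they may form a set of measure zero. We therefore do not claim that a randomly chosen step gives wrong statistics, or that simulations of turbulence are useless.

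Two questions remain open here. The existence of a chaotic state of (1) at $\lambda=69$ is a hypothesis, supported only by computation, whereas for the Lorenz system it is a theorem. Also, for a non-uniformly hyperbolic state with several positive exponents, our proofs need finitely many changes of step. We do not know whether a constant step always suffices.
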